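# Rosenbaum's rank-based matching estimator: efficiency above smoothness $d/2$ and inference for any number of matches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Han and Lin proved that regression-adjusted rank-based matching is doubly robust and efficient. They assume a continuous copula density, rates for high-order derivatives of the regression estimator, and a slowly diverging number of matches $M$. We prove efficiency for every rectifiable law of the population ranks, which includes all densities and discrete or mixed covariates. With one explicit adjustment, efficiency holds for every outcome smoothness $s>d/2$ and every $M\to\infty$ with $M=o(n)$. We also prove consistency and a studentized central limit theorem for arbitrary covariate laws and every $M=o(n)$, including $M=1$. Finally, neither $M\to\infty$ nor rectifiability can be dropped from the efficiency theorem, and the exponent $d/2$ cannot be lowered.

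## 1. Setting and previous results

We observe i.i.d. copies $(X_i,D_i,Y_i)$, $i\le n$, of $X\in\mathbb R^d$, $D\in\{0,1\}$ and $Y=Y(D)$. The target is $\tau=E[Y(1)-Y(0)]$.

Let $F$ and $\hat F_n$ be the vectors of marginal population and empirical distribution functions. Put $U_i=F(X_i)$ and $\hat U_i=\hat F_n(X_i)\in(0,1]^d$, and let $\nu$ be the law of $U=F(X)$. Almost surely $X$ is a function of $U$. For $\omega\in\{0,1\}$ let $e_\omega(u)=P(D=\omega\mid U=u)$, and let $\mu_\omega(u)$ and $\sigma_\omega^2(u)$ be the conditional mean and variance of $Y(\omega)$.

**Standing assumptions.** $D$ is independent of $(Y(0),Y(1))$ given $X$; $e_0,e_1\ge c>0$; $EY(\omega)^2<\infty$; and $M=M_n\ge1$ satisfies $M/n\to0$.

Each unit $j$ is matched to a set $J(j)$ of $M$ units of the opposite group that are nearest to it in ranks. Let $K(i)=\#\{j:i\in J(j)\}$ and $w_i=1+K(i)/M$. Given regression estimates $\hat\mu_\omega$, put
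$$\hat\psi_i=\hat\mu_1(\hat U_i)-\hat\mu_0(\hat U_i)+(2D_i-1)w_i\{Y_i-\hat\mu_{D_i}(\hat U_i)\}.$$
The estimator and its variance estimate are
$$\hat\tau=\frac1n\sum_i\hat\psi_i,\qquad \hat\sigma^2=\frac1n\sum_i(\hat\psi_i-\hat\tau)^2 .$$
Write $\pi_i=e_{D_i}(U_i)$, $v_i=\sigma^2_{D_i}(U_i)$, $\varepsilon_i=Y_i-\mu_{D_i}(U_i)$ and $\tau_i=\mu_1(U_i)-\mu_0(U_i)$. Hahn's efficiency bound [7] is $\sigma^2=\operatorname{Var}\tau_1+E[v_1/\pi_1^2]$.

### The best previous results

Building on [1, 12], Cattaneo, Han and Lin [4, Theorem 3.1] prove $\sqrt n(\hat\tau-\tau)\Rightarrow N(0,\sigma^2)$ under the following conditions, where $k=\max(\lfloor d/2\rfloor,1)+1$.

1. $\nu$ has a Lebesgue density that is continuous on its compact support.
2. The conditional variances are bounded below, and conditional moments of some order above two are bounded.
3. The order-$k$ derivatives of $\mu_\omega$ and $\hat\mu_\omega$ are bounded (in probability). For $1\le r<k$, the order-$r$ derivatives of $\hat\mu_\omega-\mu_\omega$ are uniformly $O_P(n^{-\gamma_r})$, with $\gamma_r>\max(1/2-r/d,0)$.
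4. $M\to\infty$ and $M=o(n^\gamma)$, where $\gamma=\min\{1-d/(2k),\ \min_r[1-(1/2-\gamma_r)d/r]\}$.

The arXiv version prints the outer minimum in condition 4 as a maximum, but the final bias bound in its proof requires the minimum. Its consistency result under a misspecified regression also assumes condition 1, with $M\to\infty$ and $M\log n/n\to0$.

Condition 1 forces a bounded density, and the proof uses uniform continuity. Correlated Gaussian copulas therefore fall outside it. By Stone's optimal rates [17], $\gamma_1>1/2-1/d$ can be guaranteed over a Hölder ball of order $s$ only if $(s-1)/(2s+d)>1/2-1/d$, that is, $s>d^2/4$. For $d\ge2$, condition 4 forces $M=o(n^{2/(d+2)})$.

Shi et al. [16] later obtained Gaussian approximation rates for $\hat\tau$. They assume Lipschitz densities bounded above and below on a convex support, and derivative conditions like condition 3.

For matching on the original covariates, Chen and Han [5] give a fixed-$M$ limit theorem with explicit variance, and Sharpnack [15] gives consistency for $M=1$ with unbounded density ratios. Viel, Truquet and Yamane [19] obtain efficiency without adjustment for $d\le3$, under density and geometric conditions. Local polynomial matching attains the root-$n$ rate at smoothness $d/2$ under conditions on the covariate law [11, 18].

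Balancing and kernel ridge estimators can be efficient without smoothness of the propensity score [9, 10]; see [8] for sieve imputation. The results in these last two paragraphs do not concern rank-based matching.

## 2. New results

### Matching rules

Let $Z_i$ be i.i.d. uniform on $[0,1]$ and independent of the data. Put $\mathcal X=\sigma(X_i,Z_i:i\le n)$ and $\mathcal F=\mathcal X\vee\sigma(D_i:i\le n)$. Let $A_n$ be an invertible $\mathcal X$-measurable matrix converging in probability to a fixed invertible $A$. Define the symmetric score
$$\rho_{ij}=\begin{cases}|A_n(\hat U_i-\hat U_j)|,&\hat U_i\ne\hat U_j,\\ |Z_i-Z_j|-1,&\hat U_i=\hat U_j.\end{cases}$$
The set $J(j)$ consists of $M$ opposite-group units with the smallest scores, or the whole group if it has fewer than $M$ units. Remaining ties are broken by any $\mathcal F$-measurable rule.

The second line of the score orders exact duplicates at random, as in [6]. For continuous margins, $A_n=\mathrm{Id}$ gives the estimator of [4], and other choices give rank-based Mahalanobis distances.

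Call the matching **standard** if $A_n=A$ and all remaining ties are broken in favour of smaller $|Z_i-Z_j|$.

### Rectifiable laws

Call $\nu$ **rectifiable** if it is a countable sum of measures, each absolutely continuous with respect to surface measure on an embedded $C^1$ submanifold of some dimension $m\in\{0,\dots,d\}$.

This holds whenever $X$ has a density with respect to any product of $\sigma$-finite measures. Indeed, $\nu$ is then absolutely continuous with respect to the product of its margins. Each margin of $U$ is a sum of point masses and a restriction of Lebesgue measure.

### Regression adjustments

Let $\mathcal D_\ell$ be the partition of $(0,1]^d$ into dyadic cubes $Q=x_Q+(0,2^{-\ell}]^d$. Let $\mathbf p(u)$ be the vector of monomials of degree at most $\lfloor d/2\rfloor$. Define
$$\mathbf p_Q(u)=1_Q(u)\,\mathbf p(2^\ell(u-x_Q)),\qquad \Phi(u)=\big(\ell^{-1}\mathbf p_Q(u)\big)_{\ell\ge1,\,Q\in\mathcal D_\ell}.$$
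The sequence $\Phi(u)$ is square summable. The **ridge adjustment** is $\hat\mu_\omega=\langle\hat\beta_\omega,\Phi\rangle$, where
$$\hat\beta_\omega=\arg\min_\beta\sum_{i:D_i=\omega}\{Y_i-\langle\beta,\Phi(\hat U_i)\rangle\}^2+\|\beta\|^2 .$$
It is computed from one linear system of size at most $n$. It needs no tuning, sample splitting or knowledge of the smoothness.

We use one of two conditions, for $\omega=0,1$. Here $C^s$ is the Hölder class on $[0,1]^d$.

- **(G)** $\mu_\omega$ is continuously differentiable on $[0,1]^d$, and $\hat\mu_\omega$ is any estimator with $\operatorname{Lip}(\hat\mu_\omega-\mu_\omega)(M/n)^{1/d}=o_P(n^{-1/2})$. For statements about $\hat\sigma$, assume also $\|\hat\mu_\omega-\mu_\omega\|_\infty=o_P(1)$.
- **(R)** $\mu_\omega\in C^s$ for some $s>d/2$, $\sigma_\omega^2$ is bounded, and $\hat\mu_\omega$ is the ridge adjustment.

For an array $g=(g_i)$ write $\|g\|_n^2=n^{-1}\sum_i g_i^2$. Define the excess variance
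$$\mathcal E_n=E\Big[\frac1n\sum_i(w_i-1/\pi_i)^2v_i\Big].$$

**Theorem 1.** Under the standing assumptions, the following hold.

**(a) Consistency.** For every law of $X$: if $\|\hat\mu_\omega(\hat U)-\bar\mu_\omega(U)\|_n=o_P(1)$ for some $\bar\mu_0,\bar\mu_1\in L^1(\nu)$, then $\hat\tau\to\tau$ in probability.

**(b) Weights.** If $\nu$ is rectifiable and $M\to\infty$, then for every $p\ge1$,
$$E\Big[\frac1n\sum_i|w_i-1/\pi_i|^p\Big]\to0.$$
In this case (a) also holds with $\bar\mu_\omega(U)$ replaced by any $\mathcal X$-measurable array $g$ with $\|g\|_n=O_P(1)$.

**(c) Efficiency.** If $\nu$ is rectifiable, $M\to\infty$, and (G) or (R) holds, then $\hat\sigma^2\to\sigma^2$ in probability and
$$\sqrt n(\hat\tau-\tau)=\frac1{\sqrt n}\sum_i\Big\{\tau_i-\tau+(2D_i-1)\frac{\varepsilon_i}{\pi_i}\Big\}+o_P(1)\Rightarrow N(0,\sigma^2).$$

**(d) Inference for every $M$.** Let the matching be standard and $\sigma^2>0$. Assume either (G), with any law of $X$, or (R), with $\nu$ having a Lebesgue density. Then $\mathcal E_n$ is bounded, and
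$$\frac{\sqrt n(\hat\tau-\tau)}{\sqrt{\sigma^2+\mathcal E_n}}\Rightarrow N(0,1),\qquad \hat\sigma^2=\sigma^2+\mathcal E_n+o_P(1).$$

**(e) Rate.** Under (R), $\hat\tau-\tau=O_P(n^{-1/2})$ for every law of $X$.

Conditions 1–4 imply rectifiability and (G), so part (c) contains the efficiency theorem of [4]. It removes the continuity and existence of a density, the extra moments, and all conditions on derivatives beyond the first. Under (R), it replaces $s>d^2/4$ by $s>d/2$ and $M=o(n^\gamma)$ by $M=o(n)$. Parts (a), (d) and (e) cover fixed $M$ and singular laws. No part assumes any smoothness of the propensity score.

**Theorem 2 (sharpness).**

**(a)** For standard matching with $M<n$ and $\sigma_0^2,\sigma_1^2\ge\underline v>0$, we have $\mathcal E_n\ge c(1-c)\underline v/M$. Hence, for rectifiable $\nu$ in the setting of Theorem 1(d), $\hat\tau$ is efficient if and only if $M\to\infty$.

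**(b)** There is a law on $[0,1]^2$ with uniform margins for which standard Euclidean matching, with $e_\omega\equiv1/2$ and $\sigma_\omega^2\equiv1$, has $\liminf\mathcal E_n>0$ for every sequence $M=o(n)$. Thus $\hat\tau$ is inefficient even when $\hat\mu_\omega=\mu_\omega=0$.

**(c)** Let $0<s<d/2$. For every sequence of estimators $\tilde\tau_n$ there is one fixed distribution, with uniform $X$, bounded outcomes, $e_\omega\ge1/4$ and $\mu_\omega\in C^s$, under which $\sqrt n(\tilde\tau_n-\tau)$ is not tight.

Part (c) is a fixed-distribution variant of the minimax bound of Robins et al. [14], and it uses their idea. The exponent $d/2$ is therefore not new in itself; what is new is that rank-based matching attains it. We do not settle the endpoint $s=d/2$, or the limit law under (R) outside the cases in Theorem 1(c) and (d).

## 3. Three lemmas valid for every covariate law

Given $\mathcal X$, the ranks are fixed and the treatments are independent. Much of the proof rests on this observation.

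Constants $C$ do not depend on $n$ or $M$. A *matched pair* is a pair $(j,i)$ with $i\in J(j)$. For scalar or vector arrays put
$$\Gamma(g)=\frac1{nM}\sum_j\sum_{i\in J(j)}|g_i-g_j|,\qquad B_\omega(g)=\frac1n\sum_i(1-1\{D_i=\omega\}w_i)g_i .$$
With probability tending to one, both groups have at least $M$ units. On that event $n^{-1}\sum w_i=2$ and
$$|B_\omega(g)|=\Big|\frac1{nM}\sum_{j:D_j\ne\omega}\sum_{i\in J(j)}(g_j-g_i)\Big|\le\Gamma(g).\tag{1}$$

**Lemma 3.** For every $p\ge1$, $E[w_i^p\mid\mathcal X,D_i]\le C_p$. Consequently $E[w_i^pH_i]\le C_pEH_i$ for every nonnegative function $H_i$ of $(X_i,D_i,Y_i)$.

*Proof.* Fix $i$. For $j\ne i$ let $r_j=\#\{l\ne j:\rho_{jl}<\rho_{ji}\}$. Stone's cone argument [17] gives
$$\#\{j:r_j<k\}\le Ck\qquad(k=1,2,\dots).\tag{2}$$
To see this, cover $\mathbb R^d\setminus\{0\}$ by finitely many cones within which all angles are below $\pi/3$. Among the units with $r_j<k$ and $A_n(\hat U_j-\hat U_i)$ in a given cone, choose $j$ farthest from $i$. Every other such unit $l$ has $\rho_{jl}<\rho_{ji}$, so the cone contains at most $k$ of them. For duplicates of $\hat U_i$, argue in the same way on each side of $Z_i$.

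Let $N$ count those of the $r_j$ units that have treatment $D_i$. The event $i\in J(j)$ requires $N<M$. Since $1-e^{-1/M}\ge1/(2M)$,
$$P(N<M\mid\mathcal X,D_i)\le E[e^{1-N/M}\mid\mathcal X,D_i]\le e^{1-cr_j/(2M)}.\tag{3}$$
Group the units according to $(t-1)M\le r_j<tM$. By Minkowski's inequality, (2) and (3), the conditional $L^p$ norm of $K(i)$ is at most $\sum_{t\ge1}CtMe^{(1-c(t-1)/2)/p}\le C_p'M$.

The last assertion follows because $E[H_i\mid\mathcal F]$ is a function of $(X_i,D_i)$. ∎

For a fixed integrable $H\ge0$, the lemma gives
$$E[w_i^2H_i1\{w_i\vee H_i>b\}]\le C\,EH_i/b+C\,E[H_i1\{H_i>b\}].\tag{4}$$
In particular, $w_i^2\varepsilon_i^2$ and $w_i^2v_i$ are uniformly integrable over $i$ and $n$.

After enlarging the probability space, write $X_{ik}=F_k^{-1}(V_{ik})$, where $V_{1k},\dots,V_{nk}$ are i.i.d. uniform. If $G_k$ is their empirical distribution function, then $\hat U_{ik}=G_k(U_{ik})$. Hence $\max_i|\hat U_i-U_i|=O_P(n^{-1/2})$.

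**Lemma 4.**

1. $\Gamma(\hat U)=O_P((M/n)^{1/d})$.
2. $\Gamma(g(U))=o_P(1)$ for every $g\in L^1(\nu)$. For any fixed countable Borel partition, only $o_P(nM)$ matched pairs have $U_i$ and $U_j$ in different parts.
3. If $\mu$ is continuously differentiable on $[0,1]^d$ and $\delta_i=\mu(\hat U_i)-\mu(U_i)$, then $\max_i|\delta_i|=O_P(n^{-1/2})$ and $\Gamma(\delta)=o_P(n^{-1/2})$.

*Proof.* (1) We use a standard packing argument (cf. [2]). Let $R_k(j)$ be the $k$th smallest of $|\hat U_l-\hat U_j|$, $l\neq j$, with $R_k(j)=\sqrt d$ for $k\ge n$. No point lies in $k+1$ of the open balls with centres $\hat U_j$ and radii $R_k(j)/2$. Otherwise the centre $j$ of the largest would have $k$ other centres at distance below $R_k(j)$. Comparing volumes gives $\sum_jR_k(j)^d\le Ck$, so $n^{-1}\sum_jR_k(j)\le C(k/n)^{1/d}$.

Let $T_j$ be the least integer $t\ge1$ such that either $tM\ge n$, or at least $M$ opposite units lie within $R_{tM}(j)$ of $\hat U_j$. As in (3), $P(T_j>t\mid\mathcal X)\le e^{1-ct/2}$. Every match of $j$ lies within $\|A_n\|\|A_n^{-1}\|R_{T_jM}(j)$ of $\hat U_j$, and
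$$E\Big[\frac1n\sum_jR_{T_jM}(j)\Bigm|\mathcal X\Big]\le C\sum_{t\ge1}e^{-ct/2}(tM/n)^{1/d}.$$

(2) For Lipschitz $g$, use part 1 and $\max_i|\hat U_i-U_i|=o_P(1)$. Lipschitz functions are dense in $L^1(\nu)$. Moreover $\Gamma(g(U))\le n^{-1}\sum w_i|g(U_i)|$, which has mean at most $C\|g\|_{L^1(\nu)}$. This proves the first claim. For the second, apply it to the indicators of finitely many parts that carry nearly all the mass.

(3) Put $H_n(u)=\sum_k\partial_k\mu(u)\sqrt n\{G_k(u_k)-u_k\}$. Uniformly in $i$, $\sqrt n\delta_i=H_n(U_i)+o_P(1)$. By Donsker's theorem, $H_n$ is uniformly bounded in probability and asymptotically equicontinuous. For $\eta>0$,
$$\Gamma(H_n(U))\le\sup_{|u-u'|\le\eta}|H_n(u)-H_n(u')|+2\|H_n\|_\infty\Gamma(U)/\eta .$$
Let $n\to\infty$ and then $\eta\to0$. ∎

**Lemma 5.** If $0<a_n\le1$ and $na_n\to\infty$, then
$$\max_l\frac{|(\hat U_l-\hat U_j)-(U_l-U_j)|}{|U_l-U_j|\vee a_n}\to0$$
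in probability given the data of unit $j$, uniformly in $j$ and in those data.

*Proof.* This is the classical ratio bound for empirical distribution functions [20]. Let $G$ be the empirical distribution function of $n-1$ uniform variables. Then $G(t)/t$ is a reverse martingale, so Doob's inequality gives
$$E\sup_{b\le t\le1}|G(t)/t-1|^2\le\frac4{(n-1)b}.$$
Take $b=\sqrt{a_n/n}$, so that $nb\to\infty$ and $b/a_n\to0$. For $t<b$ use $|G(t)-t|\le G(b)\vee b$. It follows that $\sup_t|G(t)-t|/(t\vee a_n)=o_P(1)$.

In each coordinate $k$, apply this to the counts of the $V_{lk}$, $l\ne j$, in $(U_{jk},U_{jk}+t]$ and in $(U_{jk}-t,U_{jk}]$. Including unit $j$ changes each rank by $O(1/n)=o(a_n)$. ∎

## 4. Convergence of the weights

We prove the first assertion of Theorem 1(b). The total weight is known, so an upper bound on most weights will suffice.

**Local dimension.** Let $\mathsf B(u,r)=\{u':|A(u'-u)|\le r\}$. We use Besicovitch's differentiation theorem [13, Chapter 2]. For finite Borel measures $\lambda',\lambda$ on $\mathbb R^d$, it says that $\lambda'(\mathsf B(u,r))/\lambda(\mathsf B(u,r))$ converges $\lambda$-a.e., as $r\downarrow0$, to the finite density of the $\lambda$-absolutely continuous part of $\lambda'$.

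Let $\lambda$ be surface measure on a relatively open piece, of finite measure, of one of the $m$-dimensional manifolds. Then $\lambda(\mathsf B(u,r))/r^m$ has a positive finite limit on that piece. The density of $\nu$ with respect to $\lambda$ is positive almost everywhere for the corresponding component of $\nu$. Apply the theorem to $(\nu,\lambda)$ and to $(e_\omega\nu,\nu)$. For $\nu$-a.e. $u$ we obtain $m(u)\in\{0,\dots,d\}$ and $\theta(u)\in(0,\infty)$, measurable in $u$, with
$$r^{-m(u)}\int_{\mathsf B(u,r)}e_\omega\,d\nu\to\theta(u)e_\omega(u).\tag{5}$$

**Local counts.** For $a>0$ put $t_n(m,a)=(aM/n)^{1/m}$ if $m\ge1$, and $t_n(0,a)=aM/(2n)-1$. Let
$$N_j^\omega(t)=\#\{l\ne j:D_l=\omega,\ \rho_{jl}\le t\}.$$
Given $U_j=u$ satisfying (5), we claim that
$$N_j^\omega\big(t_n(m(u),a)\big)/M\to a\theta(u)e_\omega(u)\tag{6}$$
in probability, uniformly in $j$.

If $m(u)=0$, then $\theta(u)=\nu\{u\}$. Given $Z_j\in(0,1)$, the count is binomial with mean asymptotic to $aM\theta(u)e_\omega(u)\to\infty$, which proves (6).

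If $m=m(u)\ge1$, then $t=t_n(m,a)$ satisfies $t\to0$ and $nt\to\infty$. Fix $\eta\in(0,1)$. By Lemma 5 and $A_n\to A$, with probability tending to one the count lies between the numbers of group-$\omega$ units $l\ne j$ with $U_l\in\mathsf B(u,(1\pm\eta)t)$. By (5), these are binomial with means asymptotic to $(1\pm\eta)^maM\theta(u)e_\omega(u)$. Letting $\eta\to0$ proves (6).

**The upper bound.** Fix $\eta>0$. Let $a_\omega(u)$ be the integer power of $1+\eta$ with
$$1<a_\omega(u)\theta(u)e_\omega(u)\le1+\eta .$$
The *label* $(m(u),a_0(u),a_1(u))$ takes countably many values. Put $t_j^\omega=t_n(m(U_j),a_\omega(U_j))$. Call $j$ *good* if, for both $\omega$,
$$N_j^\omega(t_j^\omega)\ge M,\qquad N_j^{1-\omega}(t_j^\omega)\le(1+2\eta)M\,\frac{e_{1-\omega}(U_j)}{e_\omega(U_j)}.$$
By (6) and dominated convergence, only $o_P(n)$ units are not good.

Discard every matched pair that has two different labels or contains a unit that is not good. By Lemma 4(2), Lemma 3 and Cauchy–Schwarz, this discards $o_P(nM)$ pairs.

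If $(j,i)$ remains and $D_i=\omega$, then $\rho_{ij}\le t_j^\omega=t_i^\omega$. So $j$ is counted in $N_i^{1-\omega}(t_i^\omega)$. Unit $i$ is therefore the match in at most $(1+2\eta)M(1/\pi_i-1)$ remaining pairs, and
$$\frac1n\sum_i(w_i-1/\pi_i)_+\le2\eta/c+o_P(1).$$
Also $n^{-1}\sum(w_i-1/\pi_i)=o_P(1)$, because $E[1/\pi_1]=2$. Since $\eta$ is arbitrary, $n^{-1}\sum|w_i-1/\pi_i|=o_P(1)$.

This average is bounded by $2+1/c$, so it converges in mean. Lemma 3 and the inequality $|x|^p\le b^{p-1}|x|+|x|^{p+1}/b$ extend this to every $p$. ∎

## 5. The conditional variance for arbitrary $M$

Let $V_n=n^{-1}\sum w_i^2v_i$. The central limit theorem needs $V_n$ to concentrate (compare [5]). The difficulty is that one observation can affect every rank. We use the following inequality, which is in the spirit of variance bounds for read-$k$ families.

**Lemma 6.** Let $\xi_1,\dots,\xi_n$ be i.i.d. with law $\lambda$. Let $\sim$ be a symmetric measurable relation such that $S_x=\{y:y\sim x\}$ has $\lambda(S_x)\le\delta\le1/2$ for all $x$. If
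$$f_i=f\big(\xi_i,\{\xi_j:j\ne i,\ \xi_j\sim\xi_i\}\big)\in[0,1],$$
where the second argument is a multiset, then $\operatorname{Var}(n^{-1}\sum f_i)\le1/n+5\delta$.

*Proof.* Put $g_x=f(x,\{\xi_j:j\ge3,\ \xi_j\in S_x\})$ and $G=\int(g_x-Eg_x)\lambda(dx)$. Unless $\xi_1\sim\xi_2$, we have $f_1=g_{\xi_1}$ and $f_2=g_{\xi_2}$. Hence
$$\operatorname{Cov}(f_1,f_2)\le3\delta+\operatorname{Cov}(g_{\xi_1},g_{\xi_2})=3\delta+\|G\|_2^2 .$$

Let $\Pi_{x,j}$ act on the variable $\xi_j$ by replacing a function's values on $S_x^c$ with their average there. These are commuting orthogonal projections, and $\Pi_x=\prod_{j\ge3}\Pi_{x,j}$ fixes $g_x$. If $\int h\,d\lambda=0$, the projection of $h$ has squared norm
$$\int_{S_x}h^2d\lambda+\frac{(\int_{S_x}h\,d\lambda)^2}{\lambda(S_x^c)}\le2\int_{S_x}h^2d\lambda .$$

Write $G=\sum_{j\ge3}G_j$ as a sum of martingale differences. Like $G_j$, the function $\Pi_xG_j$ depends only on $\xi_3,\dots,\xi_j$ and has mean zero in $\xi_j$. These functions are therefore orthogonal, and
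$$\|\Pi_xG\|_2^2\le\sum_j\|\Pi_{x,j}G_j\|_2^2\le2\sum_jE[G_j^21\{\xi_j\sim x\}].$$
By symmetry of $\sim$, the integral of the right side over $x$ is at most $2\delta\|G\|_2^2$. Thus
$$\|G\|_2^2=\int\langle\Pi_xG,g_x-Eg_x\rangle\lambda(dx)\le\sqrt{2\delta}\,\|G\|_2 .$$
So $\operatorname{Cov}(f_1,f_2)\le5\delta$, and exchangeability finishes the proof. ∎

**Proposition 7.** For standard matching and every law of $X$,
$$V_n=E[v_1/\pi_1^2]+\mathcal E_n+o_P(1).$$

*Proof.* Let $g_\omega=\sigma_\omega^2/e_\omega\in L^1(\nu)$. By (1) and Lemma 4(2),
$$\frac1n\sum_i\frac{w_iv_i}{\pi_i}=\sum_\omega\Big\{\frac1n\sum_ig_\omega(U_i)-B_\omega(g_\omega(U))\Big\}\to E[v_1/\pi_1^2]$$
in probability, and in mean by (4). Expanding the square in $\mathcal E_n$ gives $EV_n=E[v_1/\pi_1^2]+\mathcal E_n+o(1)$.

It remains to show $E|V_n-EV_n|\to0$. By (4), we may replace $w_i^2v_i$ by $(w_i\wedge b)^2(v_i\wedge b)$ for a fixed $b$.

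*Localization.* Fix $0<\delta<1/(2d)$. Cut each coordinate axis of $X$ at quantiles into finitely many intervals, each either a singleton or of probability at most $\delta$. Their products are *boxes*. Split each one-point box further, according to a finite partition of the range of $Z$ into intervals of length at most $\delta$. Call the resulting sets, together with the unsplit boxes, *cells*.

Only $o_P(nM)$ matched pairs join different cells. For different boxes this is Lemma 4(2). If $j$ lies in a one-point box of positive mass, then $Z_j$ is almost surely interior to its interval. Since $M=o(n)$, all matches of $j$ then lie in its own cell with probability tending to one.

Let $w_i^\circ$ be the weights obtained by matching within cells only, with the same scores. Every original match within a cell is retained. Hence $M\sum|w_i-w_i^\circ|$ is at most twice the number of pairs joining different cells. So $n^{-1}\sum|w_i-w_i^\circ|=o_P(1)$, and we may replace $w_i$ by $w_i^\circ$ in the truncated average.

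*Dependence.* Let $\xi_i=(X_i,D_i,Z_i)$. Declare $\xi\sim\xi'$ if they lie in the same cell, or if in some coordinate of $X$ they lie in the same non-singleton interval. Each $S_x$ has probability at most $d\delta$.

Take two units in the cell of $i$. Their rank difference in coordinate $k$ is zero if the cell's $k$th interval is a singleton. Otherwise it is determined by the observations whose $k$th coordinate lies in that interval. Thus $w_i^\circ$ is a function of $\xi_i$ and the multiset of units related to it.

By Lemma 6, the localized truncated average has variance at most $b^6(1/n+5d\delta)$. Let $n\to\infty$, then $\delta\to0$, then $b\to\infty$. ∎

## 6. The error from the regression adjustment

Put $\Delta_{\omega,i}=\hat\mu_\omega(\hat U_i)-\mu_\omega(U_i)$.

**Proposition 8.** Assume one of the following:

- (G);
- (R), with $\nu$ rectifiable and $M\to\infty$;
- (R), with $\nu$ having a Lebesgue density.

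Then
$$B_\omega(\Delta_\omega)=o_P(n^{-1/2}),\qquad\|w\Delta_\omega\|_n=o_P(1).\tag{7}$$
Under (G), only the second claim uses uniform consistency. Under (R) alone, $B_\omega(\Delta_\omega)=O_P(n^{-1/2})$.

*Proof.* Under (G), write $\Delta_{\omega,i}=(\hat\mu_\omega-\mu_\omega)(\hat U_i)+\delta_i$, with $\delta$ as in Lemma 4(3). Then
$$\Gamma(\Delta_\omega)\le\operatorname{Lip}(\hat\mu_\omega-\mu_\omega)\Gamma(\hat U)+\Gamma(\delta)=o_P(n^{-1/2}).$$
Also $\|w\Delta_\omega\|_n\le\|w\|_n\max_i|\Delta_{\omega,i}|=o_P(1)$. With (1), this proves (7).

Now assume (R). Fix $\omega$ and put $I_i=1\{D_i=\omega\}$ and $\Phi_i=\Phi(\hat U_i)$. We have $\|\Phi(u)\|\le C$, and the part of $\Phi(u)$ at levels above $\ell$ has squared norm at most $C/\ell$. Steps 2 and 3 use the duality between ridge regression and balancing weights, and a comparison with the true inverse propensities, as in [3, 9, 10].

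**Step 1: representation.** We show that there is an $\mathcal X$-measurable $\beta$ such that, with $\delta_i=\langle\beta,\Phi_i\rangle-\mu_\omega(U_i)$,
$$\|\beta\|=O_P(1),\qquad\max_i|\delta_i|=O_P(n^{-1/2}),\qquad\Gamma(\delta)=o_P(n^{-1/2}).\tag{8}$$

We may assume $d/2<s<\lfloor d/2\rfloor+1$. For $f\in C^s$ and $Q\in\mathcal D_\ell$, let $f_Q$ be the Taylor polynomial of degree $\lfloor d/2\rfloor$ at $x_Q$. Its error on $Q$ is at most $C\|f\|_{C^s}2^{-\ell s}$. Subtract from $f_Q$ the polynomial of the parent cube, or zero if $\ell=1$. On $Q$ the difference equals $\gamma_Q^\top\mathbf p_Q$, and $|\gamma_Q|\le C\|f\|_{C^s}2^{-\ell s}$ by equivalence of norms on polynomials. With $\beta_Q=\ell\gamma_Q$, telescoping gives $f=\langle\beta,\Phi\rangle$ and
$$\|\beta\|^2\le C\|f\|_{C^s}^2\sum_\ell\ell^22^{\ell(d-2s)}<\infty .$$

If $d\ge2$, then $s>1$. Take $f=\mu_\omega$ and use Lemma 4(3).

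If $d=1$, choose $\alpha<1$ with $\alpha s>1/2$. Given $U_i<U_j$, the count $n(\hat U_j-\hat U_i)$ dominates a $\mathrm{Bin}(n-2,U_j-U_i)$ variable. By Chernoff's inequality and a union bound, with probability tending to one,
$$|U_i-U_j|\le2|\hat U_i-\hat U_j|+C(\log n)/n\quad\text{for all }i,j.$$
Distinct values of $\hat U$ differ by at least $1/n$, and equal values of $\hat U$ have equal $U$. So $|U_i-U_j|\le C|\hat U_i-\hat U_j|^\alpha$ on this event. The map $\hat U_i\mapsto\mu_\omega(U_i)$ then has the extension
$$f(u)=\min_i\{\mu_\omega(U_i)+C|u-\hat U_i|^{\alpha s}\},$$
whose $C^{\alpha s}$ norm is bounded. Representing this $f$ gives (8), with $\delta=0$ on the event.

**Step 2: a conditional error bound.** Let $S=\mathrm{Id}+\sum I_i\Phi_i\otimes\Phi_i$ and $q(g)=\langle g,S^{-1}g\rangle$. Then
$$q(g)^{1/2}=\sup\Big\{\langle g,\phi\rangle:\ \|\phi\|^2+\sum_iI_i\langle\phi,\Phi_i\rangle^2\le1\Big\}.\tag{9}$$
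The normal equations give $\hat\beta_\omega-\beta=S^{-1}\{\sum I_i(\varepsilon_i-\delta_i)\Phi_i-\beta\}$.

For $\mathcal F$-measurable $g$ put $\phi=S^{-1}g$. Then $q(g)=\|\phi\|^2+\sum I_i\langle\phi,\Phi_i\rangle^2$, and
$$\langle g,\hat\beta_\omega-\beta\rangle=\sum_iI_i\langle\phi,\Phi_i\rangle(\varepsilon_i-\delta_i)-\langle\phi,\beta\rangle .$$
Given $\mathcal F$, the $\varepsilon_i$ are independent and centred. By Cauchy–Schwarz,
$$E[\langle g,\hat\beta_\omega-\beta\rangle^2\mid\mathcal F]\le\Lambda_nq(g),\qquad\Lambda_n=\sup\sigma_\omega^2+\sum_i\delta_i^2+\|\beta\|^2=O_P(1).\tag{10}$$

Put $a_i=I_i(1/\pi_i-w_i)$, $g_0=\sum(1-I_i/\pi_i)\Phi_i$ and $g_1=\sum a_i\Phi_i$. Since $\Delta_{\omega,i}=\langle\hat\beta_\omega-\beta,\Phi_i\rangle+\delta_i$,
$$nB_\omega(\Delta_\omega)=\langle g_0+g_1,\hat\beta_\omega-\beta\rangle+o_P(\sqrt n).\tag{11}$$

**Step 3: $q(g_0)$ and $\sum_iq(\Phi_i)$ are $o_P(n)$.** Let $T=\sum\Phi_i\otimes\Phi_i$. Given $\mathcal X$, the operator $\sum(I_i-e_\omega(U_i))\Phi_i\otimes\Phi_i$ has expected squared Hilbert–Schmidt norm at most $Cn$. Hence $cT\preceq S+O_P(\sqrt n)\,\mathrm{Id}$.

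Since $S\succeq\mathrm{Id}$, we get $T+\sqrt n\,\mathrm{Id}\preceq O_P(\sqrt n)S$. Inverting,
$$S^{-1}\preceq O_P(1)\,W,\qquad W=\sqrt n\,(T+\sqrt n\,\mathrm{Id})^{-1}.$$
The operator $W$ is $\mathcal X$-measurable, so
$$E[\langle g_0,Wg_0\rangle\mid\mathcal X]\le c^{-1}\sum_i\langle\Phi_i,W\Phi_i\rangle=c^{-1}\operatorname{tr}(WT).$$
We have both $WT\preceq\sqrt n\,\mathrm{Id}$ and $WT\preceq T$. Use the first bound for diagonal entries at levels up to $\ell$, and the second for the rest. This gives $\operatorname{tr}(WT)\le C2^{\ell d}\sqrt n+Cn/\ell$ for every $\ell$. So $\operatorname{tr}(WT)=o(n)$, which proves the claim.

Since $q(\Phi_i)\le C$, Lemma 3 and Cauchy–Schwarz now give $n^{-1}\sum w_i^2q(\Phi_i)=o_P(1)$. With (8) and (10), this proves $\|w\Delta_\omega\|_n=o_P(1)$.

By (9), $q(g_1)\le\sum a_i^2$. This is always $O_P(n)$, and by Section 4 it is $o_P(n)$ when $\nu$ is rectifiable and $M\to\infty$. In view of (10) and (11), only the case of a Lebesgue density remains. Passing to subsequences, we may assume there that $M$ is bounded.

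**Step 4: if $\nu$ has a density $f$ and $M$ is bounded, then $q(g_1)=o_P(n)$.** Choose $\ell=\ell_n$ and $h=2^{-\ell}$ so that $L=nh^d\asymp\sqrt{\log n}$. Then $L\to\infty$, $L/\ell\to0$, and $\mathcal D_\ell$ has $n/L$ cubes. For $Q\in\mathcal D_\ell$ put
$$N_Q=\#\{i:\hat U_i\in Q\},\qquad G_Q=\sum_iI_i\,\mathbf p_Q(\hat U_i)\mathbf p_Q(\hat U_i)^\top,\qquad m_Q=\sum_ia_i\mathbf p_Q(\hat U_i).$$

First, $\sum_Q|m_Q|=o_P(n)$. To see this, split $a_i=(I_i/\pi_i-1)+(1-I_iw_i)$. Given $\mathcal X$, the first part contributes at most $C\sum_Q\sqrt{N_Q}\le Cn/\sqrt L$ in mean. By (1), the second part contributes at most $n\sum_Q\Gamma(\mathbf p_Q(\hat U))$.

Each coordinate of the ranks runs through $1/n,\dots,1$. So for $\eta\in(0,1)$, a fraction at most $C\eta+o(1)$ of the units lie within $\eta h$ of the boundary of their cube. A match of any other unit is either in the same cube or at distance at least $\eta h$. Therefore
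$$\sum_Q\Gamma(\mathbf p_Q(\hat U))\le C\eta+o(1)+\frac{C\,\Gamma(\hat U)}{\eta h}=C\eta+o_P(1)$$
by Lemma 4(1). Letting $\eta\to0$ proves the claim.

Next, condition on $U_1=u$, where $u$ is a Lebesgue point of $f$ and $fe_\omega$ with $f(u)>0$. By Chebyshev's inequality and Lemma 5 with $a_n=h$, every compactly supported Lipschitz function $\varphi$ satisfies
$$\frac1L\sum_iI_i\,\varphi\Big(\frac{\hat U_i-\hat U_1}h\Big)\to f(u)e_\omega(u)\int\varphi$$
in probability. The same holds without the factors $I_i$ and $e_\omega(u)$.

On this scale, the cube $Q$ containing $\hat U_1$ is a bounded random translate of the unit cube. Pass to a subsequence along which these measures converge vaguely almost surely. For each sample path, pass further to one along which the translate converges. Cube boundaries are Lebesgue null, and the resulting limits do not depend on the translate. Hence, in probability,
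$$N_Q/L\to f(u),\qquad G_Q/L\to f(u)e_\omega(u)\int_{[0,1]^d}\mathbf p\mathbf p^\top\succ0 .$$

For $b>1$, call $Q$ *good* if $N_Q\le bL$, $G_Q\succeq(L/b)\mathrm{Id}$ and $|m_Q|\le L/b$. The cubes that satisfy the first condition but not the third contain at most $b^2\sum_Q|m_Q|=o_P(n)$ units. So the fraction $\chi$ of units outside good cubes satisfies $\lim_{b\to\infty}\limsup_nE\chi=0$.

Take any $\phi$ admissible in (9). For $\hat U_i\in Q$ write $\langle\phi,\Phi_i\rangle=\kappa_Q^\top\mathbf p_Q(\hat U_i)+z_i$, where $z_i$ collects the levels above $\ell$. Then $z_i^2$ is at most $C/\ell$ times the squared norm of the coordinates of $\phi$ indexed by proper subcubes of $Q$. Summing over good cubes, for large $n$,
$$\sum_{\rm good}z_i^2\le\frac{CbL}\ell=o(1),\qquad \sum_{\rm good}|\kappa_Q|^2\le\frac bL\sum_{\rm good}I_i(\langle\phi,\Phi_i\rangle-z_i)^2\le\frac{3b}L .$$
Recall that $a_i=0$ unless $I_i=1$. Apply Cauchy–Schwarz separately to the units outside good cubes, to the $z_i$, and to $\sum_{\rm good}\kappa_Q^\top m_Q$. Uniformly in $\phi$,
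$$n^{-1/2}\langle g_1,\phi\rangle\le\Big(\frac\chi n\sum_ia_i^4\Big)^{1/4}+o(1)\|a\|_n+\sqrt{3/b}.$$
Use Lemma 3, and let $n\to\infty$ and then $b\to\infty$. ∎

## 7. Proof of Theorem 1

Let $\psi_i=\tau_i+(2D_i-1)w_i\varepsilon_i$, with average $\bar\psi$. Then
$$\hat\psi_i-\psi_i=(1-D_iw_i)\Delta_{1,i}-(1-(1-D_i)w_i)\Delta_{0,i},$$
so
$$\hat\tau=\bar\psi+B_1(\Delta_1)-B_0(\Delta_0),\qquad\|\hat\psi-\psi\|_n\le\|w\Delta_0\|_n+\|w\Delta_1\|_n.\tag{12}$$
Given $\mathcal F$, the sum $N_n=n^{-1/2}\sum(2D_i-1)w_i\varepsilon_i$ has independent centred terms and variance $V_n$. By Lemma 3, $EV_n$ and $\mathcal E_n$ are bounded. In particular $\bar\psi-\tau=O_P(n^{-1/2})$.

**Part (a).** Split $\Delta_\omega$ into $\hat\mu_\omega(\hat U)-\bar\mu_\omega(U)$ and $(\bar\mu_\omega-\mu_\omega)(U)$. For the first piece use $|B_\omega(g)|\le\|w\|_n\|g\|_n$. For the second use (1) and Lemma 4(2).

**Part (b).** The first assertion was proved in Section 4. For the second, with $I_i=1\{D_i=\omega\}$,
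$$|B_\omega(g)|\le\Big|\frac1n\sum_i(1-I_i/\pi_i)g_i\Big|+\|w-1/\pi\|_n\|g\|_n .$$
Given $\mathcal X$, the first average is centred with variance at most $\|g\|_n^2/(cn)$. So $B_\omega(g)=o_P(1)$, and we conclude as in (a).

**Part (e).** Combine (12) with Proposition 8.

**The variance estimate in (c) and (d).** The variables $(\psi_i-\tau)^2-(\tau_i-\tau)^2-w_i^2v_i$ are uniformly integrable by (4). Given $\mathcal F$, they are independent and centred. By truncation and Chebyshev's inequality, their average tends to zero in probability. With (7) and (12),
$$\hat\sigma^2=\operatorname{Var}\tau_1+V_n+o_P(1).\tag{13}$$

**Part (c).** By Lemma 3, for every $b>0$,
$$\mathcal E_n\le b\,E\|w-1/\pi\|_n^2+C\,E[v_11\{v_1>b\}].$$
So $\mathcal E_n\to0$ by (b). Replacing $w_i$ by $1/\pi_i$ in $N_n$ has mean squared error exactly $\mathcal E_n$. Together with (7) and (12), this gives the stated expansion. The triangle inequality for $\|\cdot\|_n$ gives $V_n\to E[v_1/\pi_1^2]$ in probability, and (13) finishes the proof.

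**Part (d).** By (4), the conditional Lindeberg sums for $N_n$ tend to zero in mean. Hence $E[e^{\mathrm itN_n}\mid\mathcal F]-e^{-t^2V_n/2}\to0$ in probability. The sum $n^{-1/2}\sum(\tau_i-\tau)$ is $\mathcal F$-measurable and obeys the ordinary central limit theorem. Proposition 7 therefore gives
$$Ee^{\mathrm it\sqrt n(\bar\psi-\tau)}-e^{-t^2(\sigma^2+\mathcal E_n)/2}\to0 .$$
Pass to subsequences along which $\mathcal E_n$ converges, and use (7) and (12), to obtain the limit law. The claim about $\hat\sigma^2$ follows from (13) and Proposition 7. ∎

## 8. Proof of Theorem 2

### Part (a)

In standard matching, each unit orders all the others in an $\mathcal X$-measurable way. Condition on $\mathcal X$ and $D_i$. Then $K(i)$ is a nondecreasing function of the independent indicators $\zeta_j=1\{D_j\ne D_i\}$, because moving a unit to the opposite group removes a competitor of $i$.

If $i$ is among the first $M$ units in the order of $j$, switching $\zeta_j$ from 0 to 1 increases $K(i)$ by at least one. For such $j$, $\operatorname{Cov}(K(i),\zeta_j)\ge\operatorname{Var}\zeta_j\ge c(1-c)$. Bessel's inequality gives
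$$\operatorname{Var}(K(i)\mid\mathcal X,D_i)\ge c(1-c)\,\#\{j:i\text{ is among the first }M\text{ for }j\}.$$
These counts sum over $i$ to $nM$. Hence $\mathcal E_n\ge c(1-c)\underline v/M$. The equivalence follows from Theorem 1(c) and (d).

### Part (b)

**Construction.** Let $\epsilon_k$ be i.i.d. uniform on $\{0,\dots,99\}$, and put
$$W=\sum_{k\ge1}100^{-k}\big(\epsilon_k,\ (\epsilon_k-1)\bmod100\big).$$
Both margins are uniform. Fixing the first $\ell$ digits gives a square whose side and mass are both $h=100^{-\ell}$. Call it an *outlier* if $\epsilon_\ell=0$, and call squares *siblings* if they share their first $\ell-1$ digits. The level-$\ell$ squares have four properties.

1. An outlier and a non-outlier are at distance at least $98h/\sqrt2>69h$. Indeed, if the lower left corner is $h(x,y)$, then $y-x\equiv\text{const}+100\cdot1\{\epsilon_\ell=0\}\pmod{10^4}$.
2. Two outliers are at distance at least $99\sqrt2h>140h$. Their values of $x$, and also of $y$, differ by nonzero multiples of 100.
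3. Every point of an outlier is within $102h$ of every point of its 99 siblings.
4. Every non-outlier belongs to a diagonal run of 30 non-outlier siblings, of diameter below $43h$.

Let $X=W/11$ with probability $1/11$, and $X=((1,1)+10W)/11$ otherwise. The margins are still uniform, so $U=X$. In both copies the mass of a square equals its side, and properties 1–4 persist. The available sides are now all the numbers $10^{-k}/11$, $k\ge1$.

**Outliers are used too rarely.** By part (a) and a subsequence argument, we may assume $M\to\infty$. Choose an available side $h$ with $h\le M/n<10h$. Let $O_n$ be the union of the outliers of side $h$. It lies in one copy, and $\nu(O_n)\ge1/1100$.

Apply Lemma 5 with $a_n=h$ and Chebyshev's inequality for binomial counts. For a unit $j$ in that copy, the following hold with probability tending to one, uniformly in its position.

- If $U_j\notin O_n$, its run contains $(15+o(1))nh>M$ opposite units. By properties 1 and 4, none of its matches lies in $O_n$.
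- If $U_j\in O_n$, properties 2 and 3 show that none of its matches lies in another outlier of side $h$. Its own square contains at most $(1/2+o(1))M$ opposite units.

Pairs joining the two copies are negligible by Lemma 4(2). Counting the matches that land in $O_n$ gives
$$E[(w_1-1)1\{U_1\in O_n\}]\le\nu(O_n)/2+o(1).$$
Thus $E[(2-w_1)1\{U_1\in O_n\}]\ge\nu(O_n)/2-o(1)$. By Cauchy–Schwarz,
$$\mathcal E_n=E(w_1-2)^2\ge\nu(O_n)/4-o(1)\ge1/4400-o(1).$$

### Part (c)

Take $X$ uniform on $[0,1]^d$, $Y(0)=0$ and $Y(1)\in\{-1,1\}$. Fix a smooth $\varphi\not\equiv0$ supported in $(0,1)^d$, with $|\varphi|\le1/2$ and $\int\varphi=0$.

Choose disjoint cubes $Q_1,Q_2,\dots\subset[0,1]^d$. Divide $Q_k$ into subcubes of side $h_k$, with $h_k$ so small that $|Q_k|h_k^{(2s-d)/4}\to\infty$. For a subcube $R$, let $\varphi_R$ be $\varphi$ rescaled to $R$.

Given bits $\theta_k$ and signs $\lambda_R$, define on each subcube $R\subset Q_k$
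$$e_1=\frac{1+\lambda_R\varphi_R}2,\qquad\mu_1=\begin{cases}h_k^s\lambda_R\varphi_R,&\theta_k=0,\\ h_k^s\varphi_R^2,&\theta_k=1.\end{cases}$$
Elsewhere put $e_1=1/2$ and $\mu_1=0$. The bumps have disjoint supports and bounded $C^s$ norms, so $\mu_1\in C^s$. Moreover $\tau=\sum_k\theta_kb_k$, where $b_k=|Q_k|h_k^s\int\varphi^2$.

Give all bits and signs independent uniform priors. Fix $k$ and all parameters outside $Q_k$. Compare the two laws of the sample obtained from $\theta_k=0$ and $\theta_k=1$ by averaging over the signs in $Q_k$. Given the covariates, both laws factor over subcubes.

The law of $(D,Y)$ given $X$ is affine in $(e_1,e_1\mu_1)$. Under both hypotheses, the average of this pair over the sign is $(1/2,h_k^s\varphi_R^2/2)$. So a subcube containing a single observation contributes no Kullback–Leibler divergence. By convexity, every other subcube of $Q_k$ contributes at most $h_k^{2s}$ per observation.

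The expected number of observations that share a subcube of $Q_k$ with another is at most $n^2h_k^d$. The total divergence is therefore at most $n^2h_k^{d+2s}$.

For $n_k=\lfloor h_k^{-(d+2s)/2}/2\rfloor$ this is at most $1/4$, so the total variation distance is below $1/2$ by Pinsker's inequality. Hence the prior average of $P(|\tilde\tau_{n_k}-\tau|\ge b_k/2)$ is at least $1/4$. By the reverse Fatou lemma, some fixed choice of the parameters satisfies
$$\limsup_kP(|\tilde\tau_{n_k}-\tau|\ge b_k/2)\ge1/4 .$$
Since $\sqrt{n_k}\,b_k\asymp|Q_k|h_k^{(2s-d)/4}\to\infty$, the sequence $\sqrt n(\tilde\tau_n-\tau)$ is not tight. ∎
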